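\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,dsfont}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\1}{\mathds{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\title[Particle exchange in Bose gases]{A Poincar\'e-type inequality for particle exchange and the spin gap of Bose gases in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a three-dimensional gas with a bounded repulsive interaction, at any fixed density, in a box of side $L$. We prove that antisymmetrizing $m$ groups of $h\ge2$ particles raises the energy above the exact bosonic ground state energy by an amount of order $mh^{5/3}L^{-2}$, as in the ideal gas. In particular, the spin gap of a Bose gas is of order $L^{-2}$ in the thermodynamic limit. Neither diluteness nor weak coupling is assumed.
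\end{abstract}

\subjclass[2020]{Primary 81V70; Secondary 26D10, 82B10.}
\keywords{Poincar\'e inequality, Bose gases, thermodynamic limit, excitation spectrum, spin waves, exclusion principle}

\maketitle

\section{Introduction}

On the torus $\Lambda=(\R/L\Z)^3$, the Poincar\'e inequality is the operator bound
\[
Q\le \frac{L^2}{4\pi^2}(-\Delta),
\]
where $Q$ projects onto the functions of mean zero. It has a many-body consequence. Let $T_{ij}$ exchange the variables $x_i$ and $x_j$ in $L^2(\Lambda^N)$. Since $1-T_{ij}\le 2(Q_i+Q_j)$, we have
\begin{equation}\label{eq:free}
\frac1N\sum_{i<j}(1-T_{ij})\le \frac{L^2}{2\pi^2}\sum_{i=1}^N(-\Delta_{x_i}).
\end{equation}
Thus in the ideal gas every departure from Bose symmetry has a definite cost in energy.

In this paper we prove that \eqref{eq:free} remains true, with another constant, when the kinetic energy is replaced by the \emph{excitation energy} of an interacting gas:
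\begin{equation}\label{eq:goal}
\frac1N\sum_{i<j}(1-T_{ij})\le CL^2\,(H_N-E_N).
\end{equation}
Here $E_N$ is the exact ground state energy of the Hamiltonian $H_N$, and the interaction and the density stay fixed as $L\to\infty$. The difficulty is that $E_N$ is of order $L^3$ and is not known, whereas \eqref{eq:goal} concerns energies as small as $L^{-2}$. No error proportional to the volume can be tolerated.

The idea is that an exchange of two distant particles can be composed of exchanges of nearby ones. None of these alters the set of occupied positions, so we never have to compare the wave function at configurations that differ on a large scale. Local information is enough, provided that the regions where a local exchange is difficult are rare.

Our motivation comes from the work of Chong, Liang and Nam \cite{CLN}, who use a Poincar\'e-type inequality to carry Bose--Einstein condensation (BEC) from small boxes to larger ones. Arguments of that kind rest on the gap of the kinetic energy and on an approximation of $E_N$, and they stop short of the thermodynamic limit. One would like to have gap estimates for the interacting Hamiltonian itself at fixed density. We obtain such estimates, of the correct order, for the excitations that change the permutation symmetry. These include the spin waves of a Bose gas with internal states.

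The next section states the discrete inequality behind \eqref{eq:goal} and the results for interacting gases.

\section{Main Results}

\subsection{Poincar\'e inequality for transpositions}

Let $\cX$ be a finite set, and let $f$ be a vector in a unitary representation $U$ of the permutation group of $\cX$. For $p,p'\in\cX$ put
\[
d(p,p'):=\|f-U_{(p\,p')}f\|,\qquad d(p,p):=0 .
\]
Let $B\subset\Z^3$ be a cube with $R^3$ sites. To each $y\in B$ we attach a point $\pi(y)\in\cX$ and a possibly empty set $\cX_y\subset\cX$ with $n_y$ elements. The sets $\cX_y$ are disjoint, and their union $\cX_B$ has $n_B\ge1$ elements. The role of the gradient is played by
\[
d_y:=\max\big\{d(\pi(y),p):\ p\in\cX_y,\text{ or }p=\pi(y')\text{ with }y'\in B,\ |y'-y|\le1\big\}.
\]

\begin{theorem}[Poincar\'e inequality for transpositions]\label{thm:Poincare}
There is a universal constant $C$ such that, for every $G\subset B$ and all weights $a_y\ge\max\{1,n_y\}$, $y\in G$,
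\begin{equation}\label{eq:Poincare}
\begin{aligned}
\frac1{n_B}\sum_{p,p'\in\cX_B}d(p,p')^2\le{}& CR^2\Big(\frac1{R^3}\sum_{y\in G}a_y^4\Big)^{1/2}\sum_{y\in G}\frac{d_y^2}{a_y}\\
&+C\|f\|^2\sum_{y\in B\setminus G}\Big(n_y+R\max_{z\in G}a_z\Big).
\end{aligned}
\end{equation}
\end{theorem}

\begin{remark}
In the application $\cX_y$ consists of the particles in the unit cell at $y$, and $\pi(y)$ is the particle nearest to $y$. The weight $a_y$ measures how hard it is to exchange particles near $y$. Outside $G$ no information on $d_y$ is used.
\end{remark}

\subsection{The energy of antisymmetry at fixed density}

Throughout, $V:\R^3\to[0,\infty)$ is even, bounded, measurable and compactly supported, and it is bounded below by a positive constant near the origin. Every nonzero, bounded, radially decreasing $V\geq 0$ of compact support is allowed. Consider
\[
H_N=\sum_{i=1}^N-\Delta_{x_i}+\sum_{1\le i<j\le N}V(x_i-x_j)
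\]
on the full space $L^2(\Lambda^N)$, with $V$ periodized. Its lowest eigenvalue $E_N$ is simple and has a positive symmetric eigenfunction, so $E_N$ is the ground state energy of the Bose gas.

For integers $m\ge1$ and $h\ge2$ with $mh\le N$, choose $m$ disjoint groups of $h$ variables. Let $E_N(m,h)$ be the lowest energy among the functions that are antisymmetric within each group.

\begin{theorem}[Energy of antisymmetry]\label{thm:main}
Let $0<\rho_-\le\rho_+<\infty$. There are $c,C,L_0>0$, depending only on $V$ and $\rho_\pm$, such that
\begin{equation}\label{eq:main}
c\,\frac{m\,h^{5/3}}{L^2}\le E_N(m,h)-E_N\le C\,\frac{m\,h^{5/3}}{L^2}
\end{equation}
for all $L\ge L_0$, all $N$ with $\rho_-\le N/L^3\le\rho_+$, and all $m,h$ as above.
\end{theorem}

The quantity $mh^{5/3}L^{-2}$ is, up to constants, the value for $V=0$. The estimate covers the whole range from one antisymmetric pair, with energy of order $L^{-2}$, to the Fermi gas, with energy of order $N$.

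\begin{remark}
Both bounds remain true if the other $N-mh$ particles are required to be bosons, because our trial states have this symmetry. Two cases concern the energy per particle and hold uniformly in the volume.
\begin{itemize}
\item If a fraction $x\ge 2/N$ of the bosons is replaced by fermions with the same mass and interaction, the energy per particle rises by an amount of order $x^{5/3}$.
\item The energy per particle of a Fermi gas with $m\le N/2$ equally populated components exceeds that of the Bose gas by an amount of order $m^{-2/3}$.
\end{itemize}
\end{remark}

Next let $H_N$ act on $N$ bosons of spin $1/2$, and let $E^{\rm spin}_N(S)$ be the lowest energy at total spin $S$.

\begin{theorem}[Spin gap]\label{thm:spin}
Under the assumptions of Theorem~\ref{thm:main}, inequality \eqref{eq:goal} holds on $L^2(\Lambda^N)$. Moreover, for every admissible value of $S$,
\begin{equation}\label{eq:spin}
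c\,\frac{N/2-S}{L^2}\le E^{\rm spin}_N(S)-E_N\le C\,\frac{N/2-S}{L^2}.
\end{equation}
The constants depend only on $V$ and $\rho_\pm$.
\end{theorem}

Hence in the thermodynamic limit every state of energy $E_N+o(N/L^2)$ has total spin $N/2-o(N)$ on average, and this energy condition is optimal. Inequality \eqref{eq:goal} applies equally to bosons with any number of internal states.

\begin{remark}
The theorems say nothing about excited states inside the symmetric sector. In particular, we do not prove a lower bound on the phonon spectrum, which Landau's criterion requires \cite{CDZ}. Hard cores are not covered, and we do not show that $c$ stays positive as $\rho_-\to0$.
\end{remark}

\subsection{Remarks on previous results}

Poincar\'e inequalities entered the theory of BEC through \cite{LS,LSY}. Localization has since given condensation well beyond the Gross--Pitaevskii scale \cite{Fournais,CLN,Junge}, and the recent preprints \cite{OpenAI1,OpenAI2} establish a positive condensate fraction for dilute gases in the thermodynamic limit. We use none of these results, and our theorems hold whether or not the gas is condensed.

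The excitation spectrum has been determined when the interaction or the density is scaled with the size of the system \cite{Seiringer,DN,BBCS,BCS}. At fixed density, even the Lee--Huang--Yang bound \cite{FS} has an error proportional to the volume. For bosons with spin, it is known that the ground state is fully polarized \cite{EL,YL}, and there are variational upper bounds on the energy of a spin wave \cite{YL,KS}. Exact solutions describe the spin waves \cite{FGKS} and the limit of many fermionic components \cite{YY} for contact interactions in one dimension. We are not aware of an earlier lower bound of the correct order on the spin gap of an interacting three-dimensional continuum gas at fixed density.

The closest result concerns the Heisenberg ferromagnet, for which the lower bound in \eqref{eq:spin} is proved in \cite{CGS}; see also \cite{CLR} for the gap on general graphs. There the ground state is explicit and the exchange terms are part of the Hamiltonian, whereas we must extract them from $H_N-E_N$. The exponent $5/3$ is that of the Lieb--Thirring inequality \cite{LT}, of which a version relative to the free Fermi sea is given in \cite{FLLS}.

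Several of our tools are standard. Theorem~\ref{thm:Poincare} combines the comparison of transpositions along paths \cite{DSC,CGS} with the use of moment conditions for degenerate conductances \cite{ADS}. Lemma~\ref{lem:density} is in the spirit of Ruelle's superstability estimates \cite{Ruelle} and uses exponential weights as in \cite{Davies}. The counting of antisymmetric pairs in boxes goes back to Dyson and Lenard \cite{DL}, and Lemma~\ref{lem:pair} uses an idea of \cite{HO}.

Theorem~\ref{thm:Poincare} is proved in Section~\ref{sec:Poincare}, and the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:spin} in Section~\ref{sec:lower}. The trial states for the upper bounds are constructed in Appendix~\ref{app:upper}.

\section{Poincar\'e-type Inequality}\label{sec:Poincare}

\begin{proof}[Proof of Theorem~\ref{thm:Poincare}]
\noindent{\bf Step 1:} For every sequence $p_0,\dots,p_k$ in $\cX$,
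\begin{equation}\label{eq:chain}
d(p_0,p_k)\le2\sum_{l=1}^kd(p_{l-1},p_l).
\end{equation}
Indeed, after erasing loops we may assume that the points are distinct. Then $(p_0\,p_k)$ is a product of the transpositions $(p_{l-1}\,p_l)$, each used at most twice. Now apply the bound $\|f-UU'f\|\le\|f-Uf\|+\|f-U'f\|$, valid for unitaries.

Let $p\in\cX_y$ and $p'\in\cX_{y'}$, and let $y=y_0,\dots,y_k=y'$ be a nearest-neighbor path in $B$. Applying \eqref{eq:chain} to $p,\pi(y_0),\dots,\pi(y_k),p'$ gives
\begin{equation}\label{eq:path}
d(p,p')\le4\sum_{l=0}^kd_{y_l}.
\end{equation}

\noindent{\bf Step 2:} We average over paths. Pick $z^*\in B$ uniformly, and join each of $y,y'$ to $z^*$ by a coordinatewise monotone lattice path within bounded distance of the straight segment. The path from $y$ can visit a site $z\neq y$ only if $z^*$ lies in a cone with apex $y$ and opening angle $C/|z-y|$. This has probability at most $C\kappa(z-y)$, where
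\[
\kappa(z):=(1+|z|)^{-2}\,\1_{|z|\le2R}.
\]
Put $u(y):=\sum_{z\in B}\kappa(y-z)d_z$. Averaging \eqref{eq:path} gives $d(p,p')\le C(u(y)+u(y'))$. Since also $d(p,p')\le2\|f\|$, we obtain
\begin{equation}\label{eq:step2}
\frac1{n_B}\sum_{p,p'\in\cX_B}d(p,p')^2\le C\sum_{y\in B}n_y\min\{u(y),\|f\|\}^2 .
\end{equation}

\noindent{\bf Step 3:} The sites $y\notin G$ contribute at most $\|f\|^2\sum_{y\notin G}n_y$ to the last sum. For $y\in G$, split $u=u_1+u_2$ according to whether $z\in G$ or $z\notin G$, and use
\[
n_y\min\{u(y),\|f\|\}^2\le2a_yu_1(y)^2+2a_y\|f\|u_2(y).
\]
Since $\|\kappa\|_1\le CR$ and $d_z\le2\|f\|$, we have $\sum_yu_2(y)\le CR\|f\|\,|B\setminus G|$. This accounts for the second line of \eqref{eq:Poincare}. Finally, extend $a$ by zero outside $G$. The inequalities of H\"older and Young give
\[
\|a^{1/2}u_1\|_2\le\|a^{1/2}\|_8\,\|\kappa\|_{4/3}\Big(\sum_{y\in G}d_y^{8/5}\Big)^{5/8}
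\le\|a\|_4\,\|\kappa\|_{4/3}\Big(\sum_{y\in G}\frac{d_y^2}{a_y}\Big)^{1/2}.
\]
As $\|\kappa\|_{4/3}\le CR^{1/4}$, squaring yields the first line of \eqref{eq:Poincare}.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:spin}}\label{sec:lower}

We first bound the local density of low-energy states. We then express the excitation energy as a weighted Dirichlet form, whose weight is a marginal of a path measure. Where the paths behave well, the weight varies in a controlled way, and the Dirichlet form bounds the local exchanges. Theorem~\ref{thm:Poincare} then takes us to boxes so large that they contain many antisymmetric pairs.

All statements are covariant under a change of the unit of length. Rescaling by a factor in a fixed compact subset of $(0,\infty)$, we may assume that $L$ is a power of two and that
\[
v_0\1_{|x|\le2}\le V(x)\le v_1\1_{|x|\le R_V},\qquad v_0>0 .
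\]
Constants depend only on $v_0,v_1,R_V$ and the rescaled $\rho_\pm$, and $L$ is large. We write
\[
X=(x_1,\dots,x_N),\qquad \cV(X)=\sum_{i<j}V(x_i-x_j),\qquad \cH=H_N-E_N\ge0 .
\]
For $y\in(\Z/L\Z)^3$, let $n_y$ be the number of particles in the cell $y+[0,1)^3$. We identify a set $A$ of cells with its union and put $n_A=\sum_{y\in A}n_y$. If $r\le L$ is a power of two, the \emph{$r$-cubes} are those of the standard partition of $\Lambda$ into cubes of side $r$.

\subsection{Localization of the excitation energy}

The only information about $E_N$ that we need is that, for some constants $\mu_\pm>0$,
\begin{equation}\label{eq:mu}
E_{N-k}\ge E_N-\mu_+k\quad(0\le k\le N),\qquad E_{N+k}\ge E_N+\mu_-k\quad(k\ge0),
\end{equation}
where $E_0=0$. The first bound holds with $\mu_+=\rho_+\|V\|_1$, as one sees by adding particles in the constant orbital.

For the second, sum the $k+1$ Hamiltonians obtained from $H_{k+1}$ by deleting one particle. The sum is at most $kH_{k+1}$, so $E_k/k$ is nondecreasing. It remains to show that $E_N\ge\mu_-N$. Fix a power of two $\ell$ with $\rho_-\ell^3\ge2$. Two particles in a Neumann cube of side $\ell$ have energy at least some $\eps_0>0$. Since $V\ge0$, $n$ particles in it have energy at least $\eps_0(n-1)/2$. Neumann bracketing gives $E_N\ge\eps_0(N-L^3/\ell^3)/2\ge\eps_0N/4$.

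\begin{lemma}[Local density]\label{lem:density}
For every $\theta\ge1$ there is $C_\theta$ such that, for every set $A$ of cells,
\begin{equation}\label{eq:dense}
\big\|e^{\theta n_A}e^{-\cH}\big\|\le e^{C_\theta|A|}.
\end{equation}
There are $c,r_1>0$ such that, if $A$ is a union of $r$-cubes with $r\ge r_1$, then
\begin{equation}\label{eq:void}
\big\|\1_{\{n_A=0\}}\,e^{-\cH}\big\|\le e^{-c|A|}.
\end{equation}
\end{lemma}

\begin{proof}
Let $g$ be a real Lipschitz function on $\Lambda$, let $\Xi=\sum_ig(x_i)$, and put $\psi_s=e^{s\Xi}e^{-s\cH}\psi$. Then
\[
\frac{\mathrm d}{\mathrm ds}\|\psi_s\|^2=-2\big\langle\psi_s,(\cH-\Xi-s^2|\nabla\Xi|^2)\psi_s\big\rangle .
\]
Integration over $0\le s\le1$ shows that, for $a\in\R$,
\begin{equation}\label{eq:Davies}
\cH-\sum_i(g+|\nabla g|^2)(x_i)\ge-a\quad\Longrightarrow\quad\|e^{\Xi}e^{-\cH}\|\le e^{a}.
\end{equation}

For \eqref{eq:dense} we remove particles near $A$. Let $\zeta=\frac12e^{-\dist(\cdot,A)}$. Then $|\nabla\zeta|\le\zeta$ and $|\nabla\sqrt\zeta|^2+|\nabla\sqrt{1-\zeta}|^2\le\zeta/2$. For $I\subset\{1,\dots,N\}$ put
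\[
J_I=\prod_{i\in I}\sqrt{\zeta(x_i)}\prod_{i\notin I}\sqrt{1-\zeta(x_i)},
\]
so that $\sum_IJ_I^2=1$ and $\sum_{I\ni i}J_I^2=\zeta(x_i)$. We drop the kinetic energy of the particles in $I$ and bound the Hamiltonian of the others by $E_{N-|I|}$. By \eqref{eq:mu},
\[
\cH\ge\sum_{i\in I}\Big(\frac12\sum_{j\ne i}V(x_i-x_j)-\mu_+\Big).
\]
Let $n(x_i)$ denote the number of particles in the cell of $x_i$. The IMS formula gives
\[
\cH=\sum_IJ_I\cH J_I-\sum_I|\nabla J_I|^2\ge\sum_i\zeta(x_i)\Big(\frac{v_0}2\big(n(x_i)-1\big)-\mu_+-\frac12\Big).
\]
Take $g=2\theta\zeta$, so that $\Xi\ge\theta n_A$. The operator in the hypothesis of \eqref{eq:Davies} is then at least $\sum_i\zeta(x_i)(v_0n(x_i)/2-C_\theta')$. Only cells with at most $2C'_\theta/v_0$ particles contribute negatively, and the suprema of $\zeta$ over the cells add up to at most $C|A|$. This proves \eqref{eq:dense}.

For \eqref{eq:void} we insert particles. Given a real $0\ne\alpha\in H^1(\Lambda)$, test $H_{N+k}\ge E_N+\mu_-k$ on $\psi\otimes(\alpha/\|\alpha\|)^{\otimes k}$. Averaging over a Poisson variable $k$ of mean $\|\alpha\|^2$, we get
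\begin{equation}\label{eq:insert}
\cH+\sum_i(V*\alpha^2)(x_i)\ge\int_\Lambda\Big(\mu_-\alpha^2-|\nabla\alpha|^2-\frac12\alpha^2\,(V*\alpha^2)\Big).
\end{equation}
Fix a nonzero smooth function $0\le\beta\le1$ supported in $[\frac14,\frac34]^3$, and $\eps>0$ with $\eps^2\|V\|_1\le\frac12\min\{1,\mu_-\}$. Let $\alpha$ vanish outside $A$ and equal $\eps\beta((x-x_0)/r)$ on each $r$-cube $x_0+[0,r)^3$ of $A$. If $r_1$ is large, the right side of \eqref{eq:insert} is at least $c|A|$.

Now take $g=-\eta^2$ with $\eta=\min\{1,\dist(\cdot,A^c)/3\}$. For $r_1\ge4(R_V+3)$ we have $\eta=1$ on the support of $V*\alpha^2$, whence
\[
g+|\nabla g|^2\le-\tfrac12\eta^2\le-V*\alpha^2 .
\]
So \eqref{eq:Davies} applies with $a=-c|A|$. Since $\Xi=0$ when $n_A=0$, this proves \eqref{eq:void}.
\end{proof}

\subsection{A weighted Dirichlet form and its path measure}

Let $\Phi$ be a real normalized minimizer for $E_N(m,h)$. Thus
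\[
\cH\Phi=W\Phi,\qquad W:=E_N(m,h)-E_N .
\]
For $\sigma\in S_N$ write $X_\sigma=(x_{\sigma(1)},\dots,x_{\sigma(N)})$. For a function $F$ on $\Lambda^N$, define the symmetric function
\[
[F](X):=\Big(\frac1{N!}\sum_{\sigma\in S_N}|F(X_\sigma)|^2\Big)^{1/2}.
\]
Let $\phi_s=e^{-s\cH}[\Phi]$. These functions are symmetric, satisfy $\|\phi_s\|\le1$, and are strictly positive for $s>0$. For $0<s<5$ set
\[
w_s=\phi_s\phi_{5-s},\qquad F_s=\frac{e^{-sW}\Phi}{\phi_s},\qquad M_s=\int F_s^2w_s=\int[F_s]^2w_s .
\]

\begin{lemma}\label{lem:time}
We have $[F_s]\le1$ and $e^{-10W}\le M_s\le1$. Moreover, there is $t\in[2,3]$ with
\begin{equation}\label{eq:Dirichlet}
\int|\nabla F_t|^2w_t\le5WM_t .
\end{equation}
\end{lemma}

\begin{proof}
Each function $X\mapsto\Phi(X_\sigma)$ is an eigenfunction of $\cH$ with eigenvalue $W$. Since $e^{-s\cH}$ has a positive kernel, Minkowski's inequality gives $\phi_s\ge e^{-sW}[\Phi]$. Hence $[F_s]\le1$ and $M_s\le\int w_s\le1$. By the Cauchy--Schwarz inequality,
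\[
M_s^{1/2}\ge\int[F_s]w_s=e^{-sW}\int[\Phi]\phi_{5-s}\ge e^{-5W}.
\]
Both $\phi_s$ and $F_s\phi_s$ solve $\partial_su=-\cH u$. Therefore
\[
(\partial_s+\cH)(F_s^2\phi_s)=-2|\nabla F_s|^2\phi_s .
\]
The calculation is legitimate because $V$ is bounded, so that $s\mapsto\phi_s$ is smooth with values in $W^{2,p}$ for $s>0$ and all $1<p<\infty$. Pairing with $\phi_{5-s}$ gives $M_s'=-2\int|\nabla F_s|^2w_s$. Now apply the mean value theorem to $\log M_s$ on $[2,3]$.
\end{proof}

We fix this $t$ and write $F,w,M$ for $F_t,w_t,M_t$. The function $F$ has the same antisymmetry as $\Phi$. On paths $\omega:[0,5]\to\Lambda^N$ define
\[
\bP(\mathrm d\omega)=\phi_0(\omega(0))\,\phi_0(\omega(5))\exp\Big(-\int_0^5(\cV(\omega(s))-E_N)\dd s\Big)\,\mathcal W(\mathrm d\omega),
\]
where $\mathcal W$ is the Wiener measure with generator $\Delta$ and Lebesgue initial distribution. By the Feynman--Kac formula, the marginal of $\bP$ at time $s$ is $w_s$. In particular, $\bP$ has mass at most one. The probability measure
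\begin{equation}\label{eq:Q}
\bQ:=\frac{[F](\omega(t))^2}{M}\,\bP\qquad\text{satisfies}\qquad\bQ\le e^{10W}\,\bP .
\end{equation}
We write $\bP[\,\cdot\,]$ and $\bQ[\,\cdot\,]$ for integrals. The two measures have the same conditional law given $\omega(t)=X$, and the Feynman--Kac formula defines this law for every $X$. We denote the conditional expectation by $\langle\,\cdot\,\rangle_X$.

Call a family $Y=(Y_y)$ of nonnegative path functionals, indexed by the cells, \emph{$\delta$-sparse} if
\[
\bP\big[e^{Y(A)}\big]\le e^{\delta|A|}\quad\text{for every set $A$ of cells, where }Y(A):=\sum_{y\in A}Y_y .
\]
The zero family is $0$-sparse, and shifting the index $y$ preserves sparseness. By H\"older's inequality, an average of sparse families is sparse, with the same average of the parameters $\delta$.

If $Y$ is $\delta$-sparse, $u\ge0$, and $B$ runs over the $R$-cubes, then
\begin{align}
\bQ[Y(\Lambda)]&\le10W+\delta L^3,\label{eq:tilt1}\\
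\bQ\Big[\sum_B\big(Y(B)-\delta R^3-u\big)_+\Big]&\le10W+e^{-u}L^3 .\label{eq:tilt2}
\end{align}
Indeed, Jensen's inequality and \eqref{eq:Q} give $\bQ[Z]\le10W+\log\bP[e^Z]$ for every $Z\ge0$. This proves \eqref{eq:tilt1}. For \eqref{eq:tilt2}, use in addition $e^{x_+}\le1+e^x$ and expand the product over $B$.

Let $r$ be a power of two with $r\ge r_1$ and $r^2\le L/4$. We take $r_1$ to be a power of two, and enlarge it below when needed. Write $n_z(s)$ for the occupation of the cell $z$ at time $s$. Let $k^+_{z,r}$ be the number of particles that lie in the cell $z$ at time $t$ and, during $[t,t+1]$, move farther than $r^{3/2}$ from their position at time $t$. Displacements are measured after lifting the paths to $\R^3$. Define $k^-_{z,r}$ in the same way with $[t-1,t]$. The defects near $y$ at scale $r$ are counted by
\begin{equation}\label{eq:Y}
\begin{aligned}
Y_{y,r}:={}&\1\{\text{the $r$-cube containing $y$ is empty at time $t$}\}\\
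&+\sum_{|z-y|\le r^2}\Big(k_{z,r}^++k_{z,r}^-+\big(n_z(t)-r^{5/2}\big)_++\int_{t-1}^{t+1}\big(n_z(s)-r^{5/2}\big)_+\dd s\Big).
\end{aligned}
\end{equation}

\begin{lemma}[Defects are rare]\label{lem:sparse}
There is $C_0$ such that the family $(Y_{y,r}/(C_0r^6))_y$ is $\delta_r$-sparse, where
\begin{equation}\label{eq:delta}
\delta_r\le C_\theta\,e^{-\theta r^{5/2}}\qquad\text{for every }\theta\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
By shifting and averaging, it suffices to treat three families.

\noindent{\bf Empty cubes.} Let $Y_y$ be $r^{-3}$ times the indicator in \eqref{eq:Y}. With $D$ running over the $r$-cubes,
\[
e^{Y(A)}\le\prod_D\big(1+2r^{-3}|A\cap D|\,\1_{\{n_D(t)=0\}}\big).
\]
By \eqref{eq:void}, any $j$ given cubes are all empty at time $t$ with $\bP$-measure at most $e^{-cjr^3}$. Expanding the product shows that $Y$ is $2e^{-cr^3}$-sparse.

\noindent{\bf Crowded cells.} For $1\le s\le4$, \eqref{eq:dense} gives
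\[
\bP[e^{\theta n_A(s)}]\le\|e^{\theta n_A}\phi_s\|\,\|\phi_{5-s}\|\le e^{C_\theta|A|}.
\]
Use $e^{x_+}\le1+e^{\theta x}$ and expand the product over $y\in A$. It follows that the family $(n_y(s)-r^{5/2})_+$ is $\exp(C_\theta-\theta r^{5/2})$-sparse.

\noindent{\bf Fast particles.} By time reversal it suffices to consider $k^+$. First, for $s\ge1$ and numbers $0\le g_y\le1$,
\begin{equation}\label{eq:layer}
\int\phi_s^2\,e^{\sum_yg_yn_y}\le e^{C\sum_yg_y}.
\end{equation}
This follows from \eqref{eq:dense} and H\"older's inequality, on writing $g$ as the average of the indicators of its level sets.

A free particle moves farther than $r^{3/2}$ within unit time with probability $q\le Ce^{-cr^3}$. Let $\nu$ be the law of its final displacement conditioned on this event, and let $K\psi(x)=\int\psi(x+\xi)\,\nu(\mathrm d\xi)$. Put $\eps=(e-1)e^{\mu_+}q$, which is at most one for large $r_1$. We expand
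\[
\exp\Big(\sum_{z\in A}k_{z,r}^+\Big)=\sum_{I\subset\{1,\dots,N\}}(e-1)^{|I|}\,\1\{\text{every $i\in I$ is in $A$ at time $t$ and is fast}\}.
\]
In the term $I$, discard all interactions involving $I$ during $[t,t+1]$. The other particles then evolve by $e^{E_N-H_{N-|I|}}$, whose norm is at most $e^{\mu_+|I|}$ by \eqref{eq:mu}. Thus
\[
\bP\Big[\exp\sum_{z\in A}k_{z,r}^+\Big]\le\sum_I\eps^{|I|}\,\big\|\1_A^{\otimes I}\phi_t\big\|\,\big\|(\1_AK)^{\otimes I}\phi_{4-t}\big\| .
\]
By Jensen's inequality, the square of the last norm is at most $\int\phi_{4-t}^2\prod_{i\in I}g(x_i)$, where $g=\nu*\1_A\le1$. The Cauchy--Schwarz inequality in $I$ bounds the sum by
\[
\Big(\int\phi_t^2\prod_i\big(1+\eps\1_A(x_i)\big)\Big)^{1/2}\Big(\int\phi_{4-t}^2\prod_i\big(1+\eps g(x_i)\big)\Big)^{1/2}.
\]
A translate of a cell meets at most eight cells, so the suprema of $g$ over the cells add up to at most $8|A|$. By \eqref{eq:layer} the last display is at most $e^{C\eps|A|}$. Hence $(k^+_{z,r})_z$ is $Ce^{-cr^3}$-sparse.
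\end{proof}

\subsection{Local exchanges}

We call the cell $y$ \emph{$r$-good} for $X$ if $\langle Y_{y,r}\rangle_X\le\frac12$. This property is invariant under $X\mapsto X_\sigma$. Let $D_{y,r}$ be the cube of side $8r$ centered at $y$.

\begin{lemma}[Local exchange]\label{lem:exchange}
If $y$ is $r$-good for $X$, then some particle is within distance $\sqrt3\,r$ of $y$, and each cell meeting $D_{y,r}$ has at most $r^{5/2}+1$ particles. Moreover,
\begin{equation}\label{eq:exchange}
\int\1\{y\text{ is $r$-good}\}\sum_{i,j:\,x_i,x_j\in D_{y,r}}|F-T_{ij}F|^2\,w\le e^{Cr^{5/2}}\int\sum_{i:\,x_i\in D_{y,r}}|\nabla_iF|^2\,w .
\end{equation}
\end{lemma}

\begin{proof}
Given $\omega(t)=X$, the event $\{Y_{y,r}<1\}$ has probability at least $\frac12$. The first two assertions follow, since they involve only the configuration at time $t$.

Let $X'=X+\xi$ arise from $X$ by moving two particles within $D=D_{y,r}$. Each moves by at most $14r$. We claim that
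\begin{equation}\label{eq:ratio}
w(X')\ge e^{-Cr^{5/2}}w(X).
\end{equation}
Write $w=(e^{-\cH}\phi_{t-1})(e^{-\cH}\phi_{4-t})$ as an integral over paths on $[t-1,t+1]$, and substitute
\[
\omega'(t+s)=\omega(t+s)+(1-|s|)\,\xi,\qquad|s|\le1 .
\]
The endpoints are unchanged. By the Cameron--Martin formula,
\[
\frac{w(X')}{w(X)}=\Big\langle\exp\Big(\frac{\xi\cdot(\xi_++\xi_-)-|\xi|^2}{2}-\int_{t-1}^{t+1}\big(\cV(\omega'(s))-\cV(\omega(s))\big)\dd s\Big)\Big\rangle_X ,
\]
where $\xi_\pm=\omega(t\pm1)-\omega(t)$ are the lifted displacements.

Restrict to the event $\{Y_{y,r}<1\}$. Neither of the two particles is fast, so the first term in the exponent is at least $-Cr^{5/2}$. Their shifted paths stay within distance $21r+r^{3/2}\le r^2-R_V-2$ of $y$, for large $r_1$. Since $V\ge0$, and each shifted particle interacts with a bounded number of cells at any given time,
\[
\cV(\omega'(s))-\cV(\omega(s))\le Cr^{5/2}+C\sum_{|z-y|\le r^2}\big(n_z(s)-r^{5/2}\big)_+ .
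\]
The time integral of the right side is at most $Cr^{5/2}$. This proves \eqref{eq:ratio}.

Now fix $i\ne j$ and all variables except $x_i,x_j$. Let $\mathcal G$ be the set of $(x_i,x_j)\in D^2$ for which $y$ is $r$-good. By \eqref{eq:ratio}, $\sup_{\mathcal G}w\le e^{Cr^{5/2}}\inf_{D^2}w$. The classical Poincar\'e inequality on the cube $D^2$ gives
\[
\int_{D^2}|F-T_{ij}F|^2\le Cr^2\int_{D^2}\big(|\nabla_iF|^2+|\nabla_jF|^2\big).
\]
Consequently,
\[
\int_{\mathcal G}|F-T_{ij}F|^2w\le e^{Cr^{5/2}}\int_{D^2}\big(|\nabla_iF|^2+|\nabla_jF|^2\big)w .
\]
The number of particles in $D$ does not depend on $(x_i,x_j)\in D^2$, and it is at most $Cr^{11/2}$ unless $\mathcal G$ is empty. We may therefore insert the indicator of this bound on the right. Integrating over the other variables and summing over $i,j$ gives \eqref{eq:exchange}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
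\noindent{\bf Step 1: choice of scales.} Put $b_r=\exp(C_1r^{5/2})$, where $C_1\ge1$ exceeds the constant in \eqref{eq:exchange} by at least one. Let $R_0$ be a large constant, fixed at the end, and assume $L\ge R_0$. Let $R$ be the smallest power of two such that
\[
R\ge R_0\qquad\text{and}\qquad(L/R)^3\le h/2 .
\]
Since $2\le h\le\rho_+L^3$, we have $R\le L$ and
\begin{equation}\label{eq:R}
R\le CR_0\,Lh^{-1/3}.
\end{equation}
Let $r_*$ be the largest power of two with $b_{r_*}\le R^{1/10}$. Then $r_*^{5/2}$ is comparable to $\log R$. For large $R_0$ we thus have $r_*\ge r_1$ and $r_*^2\le L/4$, and \eqref{eq:delta} gives $\delta_{r_*}\le CR^{-12}$. The constants below do not depend on $R_0$.

For a configuration $X$, let $G$ be the set of cells that are $r$-good for some power of two $r\in[r_1,r_*]$. For $y\in G$, let $r(y)$ be the smallest such $r$, and put $a_y=b_{r(y)}$. By Lemma~\ref{lem:exchange},
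\[
\max\{1,n_y\}\le a_y\le R^{1/10}.
\]

We use Theorem~\ref{thm:Poincare} with $\cX=\{1,\dots,N\}$. Let $\cX_y$ consist of the $p$ with $x_p$ in the cell $y$, and let $x_{\pi(y)}$ be the point nearest to $y$, which is unique for almost every $X$. The Hilbert space is $\ell^2(S_N)$ with normalized counting measure, $(U_\tau f)(\sigma)=f(\tau^{-1}\sigma)$, and
\[
f(\sigma)=F(X_\sigma),\qquad\|f\|=[F](X).
\]
We think of $\sigma$ as placing the label $i$ at the point $x_{\sigma(i)}$.

For $y\in G$, all points that enter $d_y$ lie within distance $\sqrt3\,r(y)+2$ of $y$, hence in $D_{y,r(y)}$. As $w$ and the property of being good are symmetric, the left side of \eqref{eq:exchange} is unchanged when $|F-T_{ij}F|^2$ is replaced by $d(i,j)^2$. Divide \eqref{eq:exchange} by $b_r$ and sum over $y$ and $r$. Each particle lies in at most $Cr^3$ of the cubes $D_{y,r}$, so \eqref{eq:Dirichlet} gives
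\begin{equation}\label{eq:gradient}
\int\sum_{y\in G}\frac{d_y^2}{a_y}\,w\le C\int|\nabla F|^2w\le CWM .
\end{equation}

\noindent{\bf Step 2: local exclusion.} With $B$ running over the nonempty $R$-cubes, we claim that
\begin{equation}\label{eq:exclusion}
\sum_B\frac1{n_B}\sum_{p,p'\in\cX_B}d(p,p')^2\ge\frac{mh}5\,\|f\|^2 .
\end{equation}
Split $S_N$ into classes according to the cube in which each label is placed. Both sides of \eqref{eq:exclusion} are additive over the classes, so we may assume that $f$ is supported in one of them.

Let $\tau_{ik}f(\sigma)=f(\sigma\circ(i\,k))$ be the exchange of two labels, with $\tau_{ii}=1$. Summing over the pairs of points in $B$ is the same as summing over the pairs of labels placed there. Hence
\[
\sum_{p,p'\in\cX_B}d(p,p')^2=\sum_{i,k\text{ placed in }B}\|f-\tau_{ik}f\|^2 .
\]
Suppose that $i\ne j$ belong to the same group and are placed in $B$. Then $\tau_{ij}f=-f$. For every label $k$ placed in $B$,
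\[
2\|f\|=\|f-\tau_{ij}f\|\le2\|f-\tau_{ik}f\|+\|f-\tau_{jk}f\| .
\]
This is clear for $k\in\{i,j\}$, and otherwise follows from $\tau_{ij}=\tau_{ik}\tau_{jk}\tau_{ik}$. Therefore
\[
\|f-\tau_{ik}f\|^2+\|f-\tau_{jk}f\|^2\ge\tfrac45\|f\|^2 .
\]
Pair up the labels of each group inside each cube. At most one label per group and cube is left over, so we obtain at least $m(h-(L/R)^3)/2\ge mh/4$ disjoint pairs. Summing over these pairs and over $k$ proves \eqref{eq:exclusion}.

\noindent{\bf Step 3: application of Theorem~\ref{thm:Poincare}.} Let $S_B=\sum_{y\in G\cap B}a_y^4$, and let $K$ be a constant specified in Step 4. If $S_B\le KR^3$, we apply \eqref{eq:Poincare} to $B$. Otherwise we use the trivial bound
\[
\frac1{n_B}\sum_{p,p'\in\cX_B}d(p,p')^2\le4n_B\|f\|^2\le4\Big(S_B+\sum_{y\in B\setminus G}n_y\Big)\|f\|^2 .
\]
Insert these bounds in \eqref{eq:exclusion}, multiply by $w/M$ and integrate. By \eqref{eq:gradient} and the definition of $\bQ$,
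\begin{equation}\label{eq:almost}
mh\le CR^2W+C\,\bQ\Big[\sum_{y\notin G}\big(n_y+R^{11/10}\big)\Big]+C\,\bQ\Big[\sum_BS_B\1_{\{S_B>KR^3\}}\Big],
\end{equation}
where all quantities are evaluated at $X=\omega(t)$.

\noindent{\bf Step 4: the error terms.} If $y\notin G$, then $\langle Y_{y,r_*}\rangle_X>\frac12$. Also $n_y\le r_*^{5/2}+\langle Y_{y,r_*}\rangle_X$. By Lemma~\ref{lem:sparse} and \eqref{eq:tilt1}, the first expectation in \eqref{eq:almost} is at most
\[
CR^{11/10}\,\bQ\Big[\sum_yY_{y,r_*}\Big]\le CR^{11/10}r_*^6\big(W+\delta_{r_*}L^3\big)\le CR^2W+CL^3R^{-10}.
\]

For the second, define, with sums over powers of two,
\[
Z_y=2\sum_{r_1\le r<r_*}b_{2r}^4\,Y_{y,r}.
\]
By \eqref{eq:delta}, there is a constant $K_1$, independent of $R$, such that
\[
2C_0\sum_{r_1\le r<r_*}r^6b_{2r}^4\delta_r\le K_1 .
\]
For large $R_0$ we also have $2C_0\sum_{r<r_*}r^6b_{2r}^4\le Cr_*^6R^{2/5}\le R$. Thus $Z/R$ is an average of the families in Lemma~\ref{lem:sparse} and the zero family, and it is $K_1/R$-sparse.

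A cell with $r(y)=2r>r_1$ is not $r$-good. Hence $S_B\le b_{r_1}^4R^3+\langle Z(B)\rangle_X$. Choose $K=2(b_{r_1}^4+K_1+1)$. By Jensen's inequality,
\[
S_B\1_{\{S_B>KR^3\}}\le2\big(S_B-\tfrac12KR^3\big)_+\le2\big\langle\big(Z(B)-(K_1+1)R^3\big)_+\big\rangle_X .
\]
Apply \eqref{eq:tilt2} to $Z/R$ with $u=R^2$. The second expectation in \eqref{eq:almost} is then at most $2R(10W+e^{-R^2}L^3)$.

Altogether,
\[
mh\le CR^2W+CL^3R^{-10}\le CR^2W+ChR_0^{-7}.
\]
We fix $R_0$ so large that the last term is at most $mh/2$. Then \eqref{eq:R} gives $W\ge c\,mh^{5/3}L^{-2}$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:goal} and of the lower bound in Theorem~\ref{thm:spin}]
We use a standard fact \cite{Sagan}. The irreducible representation of $S_N$ with Young diagram $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ contains a nonzero vector that is antisymmetric in each column of a tableau of shape $\lambda$, and a nonzero vector that is symmetric in each row.

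Both sides of \eqref{eq:goal} preserve the isotypic components of $L^2(\Lambda^N)$. Let $W_\lambda$ be the lowest eigenvalue of $\cH$ in the component $\lambda$. There are $\lambda_h$ columns of height at least $h$. So Theorem~\ref{thm:main} gives $\lambda_h\le CL^2W_\lambda h^{-5/3}$ for every $h\ge2$, and by summation
\[
N-\lambda_1\le CL^2W_\lambda .
\]
The operator $\sum_{i<j}(1-T_{ij})$ is central, so it acts as a scalar on this component. Evaluating it on a vector that is symmetric in $\lambda_1$ variables, we see that the scalar is at most $2N(N-\lambda_1)$. This proves \eqref{eq:goal}.

For bosons of spin $1/2$, exchanging two positions is the same as exchanging the two spins. At total spin $S$ this gives
\[
\sum_{i<j}(1-T_{ij})=\Big(\frac N2-S\Big)\Big(\frac N2+S+1\Big),
\]
and the lower bound in \eqref{eq:spin} follows from \eqref{eq:goal}.
\end{proof}

\appendix

\section{Trial States}\label{app:upper}

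We keep the normalization of Section~\ref{sec:lower}. Let $\Psi>0$ be the normalized ground state of $H_N$. It is symmetric and translation invariant, and for Lipschitz functions $J$,
\begin{equation}\label{eq:gsr}
\langle J\Psi,\cH J\Psi\rangle=\int|\nabla J|^2\Psi^2 .
\end{equation}

\begin{lemma}[Pair density]\label{lem:pair}
The function $p(x_1,x_2)=\int\Psi^2\dd x_3\cdots\mathrm dx_N$ satisfies $p\le CL^{-6}$.
\end{lemma}

\begin{proof}
We have $\frac{v_0}2\sum_yn_y(n_y-1)\le\cV$ and $E_N\le\mu_+N$. By translation invariance, $\int n_y^2\Psi^2\le C$ for every cell. So the integral of $p$ over any product of two cells is at most $CN^{-2}$.

Discarding the interactions of the first two particles gives, pointwise,
\[
\Psi=e^{-\cH}\Psi\le e^{E_N}\big(e^{\Delta_1+\Delta_2}\otimes e^{-H_{N-2}}\big)\Psi .
\]
Take the $L^2$ norm in $x_3,\dots,x_N$ and use \eqref{eq:mu}. This yields $\sqrt p\le e^{2\mu_+}e^{\Delta_1+\Delta_2}\sqrt p$. By Jensen's inequality, $p\le e^{4\mu_+}e^{\Delta_1+\Delta_2}p\le CN^{-2}$.
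\end{proof}

\subsection{The upper bound in Theorem~\ref{thm:main}}

Let $I$ be the union of the $m$ groups. For $i\in I$, let $\ell_i(X)$ be the distance from $x_i$ to the nearest other member of its group. Fix a real smooth function $\chi$, supported in $\{|x|\le\frac1{10}\}$, with $\int\chi^2=1$. For $Y=(y_i)_{i\in I}\in\Lambda^I$ put
\[
J_Y(X)=\prod_{i\in I}j_i,\qquad j_i=\ell_i(X)^{-3/2}\,\chi\Big(\frac{x_i-y_i}{\ell_i(X)}\Big),
\]
with $J_Y=0$ if some $\ell_i$ vanishes. If the $y_i$ are distinct, the $\ell_i$ are bounded away from zero on the support of $J_Y$, and $J_Y$ is Lipschitz.

We have $\int j_i^2\dd y_i=1$, and hence $\int j_i\nabla_Xj_i\dd y_i=0$. Together with $|\nabla\ell_i|\le\sqrt2$, this gives, for almost every $X$,
\[
\int J_Y^2\dd Y=1,\qquad\int|\nabla J_Y|^2\dd Y=\sum_{i\in I}\int|\nabla_Xj_i|^2\dd y_i\le C\sum_{i\in I}\ell_i^{-2}.
\]
By Lemma~\ref{lem:pair}, for every $s>0$,
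\[
\int\ell_i^{-2}\Psi^2\le s^{-2}+h\int_{|x_1-x_2|\le s}\frac{p(x_1,x_2)}{|x_1-x_2|^2}\le s^{-2}+\frac{Chs}{L^3}.
\]
Take $s=Lh^{-1/3}$ and average \eqref{eq:gsr} over $Y$. There is a $Y$ with distinct components such that $J_Y\ne0$ and
\[
\langle J_Y\Psi,\cH J_Y\Psi\rangle\le Cmh^{5/3}L^{-2}\,\|J_Y\Psi\|^2 .
\]

Let $\sigma$ permute the variables within the groups, and suppose that $J_Y(X)J_Y(X_\sigma)\ne0$. If $\sigma(i)\ne i$, then
\[
0<|x_i-x_{\sigma(i)}|\le\tfrac1{10}\big(\ell_i(X)+\ell_{\sigma(i)}(X)\big)\le\tfrac15|x_i-x_{\sigma(i)}|,
\]
which is impossible. So the permuted copies of $J_Y\Psi$ are nonzero on disjoint sets, and antisymmetrizing within the groups does not change the Rayleigh quotient. This completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{The upper bound in Theorem~\ref{thm:spin}}

Let $n=N/2-S$. The case $n=0$ is trivial, so let $n\geq1$. By Schur--Weyl duality, $E_N^{\rm spin}(S)$ is the lowest eigenvalue of $H_N$ in the isotypic component $(N-n,n)$. Let $u_i=\exp(2\pi\mathrm i\,x_i^{(1)}/L)$, where $x_i^{(1)}$ is the first coordinate of $x_i$, and put
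\[
G_l(X)=\prod_{a=1}^l(u_{2a-1}-u_{2a}),\qquad G_0=1 .
\]
The function $G_n$ is the Specht polynomial of shape $(N-n,n)$ in the $u_i$ \cite{Sagan}. Its product with any symmetric function therefore lies in the required component.

For $0<\eta<1$ define
\[
\Gamma(X)=\frac1{N^2}\sum_{i,j}\min\Big\{1,\Big(3-\frac{|u_i-u_j|}\eta\Big)_+\Big\},\qquad\Theta=\min\{1,(2-32\Gamma)_+\}.
\]
By Lemma~\ref{lem:pair}, $\int\Gamma\Psi^2\le N^{-1}+C\eta$. We fix $\eta$ so that this is at most $1/64$ for large $N$. Then $\int\Theta^2\Psi^2\ge\frac12$ and $|\nabla\Theta|^2\le CL^{-2}$. On the support of $\Theta$ we have $\Gamma\le\frac1{16}$, so every closed disc of radius $\eta$ contains at most $N/4$ of the $u_i$.

We claim that on this support
\begin{equation}\label{eq:switch}
[G_{l-1}]^2\le36\,\eta^{-4}\,[G_l]^2,\qquad1\le l\le N/2 .
\end{equation}
If $|u_{2l-1}-u_{2l}|\ge\eta/2$, then $|G_{l-1}|^2\le4\eta^{-2}|G_l|^2$. Otherwise, call $2a-1$ and $2a$ partners for $a\le l$. For at least $N/2$ indices $k$, both $u_k$ and the value at the partner of $k$, if there is one, are at distance more than $\eta$ from $u_{2l-1}$. For such $k$,
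\[
|T_{2l,k}G_l|^2\ge\frac{\eta^4}{16}\,|G_{l-1}|^2 .
\]
Indeed, the last factor of $G_l$ acquires modulus at least $\eta$, and at most one other factor changes, from modulus at most $2$ to modulus at least $\eta/2$. In both cases
\[
|G_{l-1}|^2\le\frac4{\eta^2}|G_l|^2+\frac{32}{N\eta^4}\sum_{k\neq 2l}|T_{2l,k}G_l|^2 .
\]
Averaging over the permutations of $X$ gives \eqref{eq:switch}. In particular, $[G_n]>0$ on the support of $\Theta$.

Take $J=\Theta\,G_n/[G_n]$, so that $\|J\Psi\|^2=\int\Theta^2\Psi^2\ge\frac12$. We have
\[
\big[\,|\nabla G_n|\,\big]^2=2n\,(2\pi/L)^2\,[G_{n-1}]^2 .
\]
Apply the inequality $|\nabla(v/|v|)|\le|\nabla v|/|v|$ to the vector $v=(G_n(X_\sigma))_\sigma$. By \eqref{eq:gsr} and \eqref{eq:switch},
\[
\langle J\Psi,\cH J\Psi\rangle\le\int\Big(|\nabla\Theta|^2+\Theta^2\,\frac{8\pi^2n}{L^2}\,\frac{[G_{n-1}]^2}{[G_n]^2}\Big)\Psi^2\le\frac{Cn}{L^2}.
\]
This completes the proof of Theorem~\ref{thm:spin}. \qed

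\end{document}
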